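\documentclass[10pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}
\title[A quantitative form of Newman's conjecture]{A quantitative form of Newman's conjecture for automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove unconditionally that the de Bruijn--Newman deformation of any cuspidal automorphic $L$-function over $\mathbb Q$, taken at time $-8/\log^2T$, has a zero off the critical line near every large height $T$. At time $-33/\log^2T$, and at every fixed negative time, a positive proportion of the zeros lie off the line. The constants $8$ and $33$ serve in all degrees.
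\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:results}

Newman's conjecture, now a theorem, says that an arbitrarily slight Gaussian smoothing of a completed $L$-function has zeros off the critical line. We study how soon these zeros appear and how many there are. Fix a unitary cuspidal automorphic representation $\Pi$ of $\mathrm{GL}_d$ over $\mathbb Q$, with central character of finite order. Let $\xi(s)$ be its entire completed $L$-function, normalised to be real on the critical line, and for $t<0$ put
\begin{equation}\label{eq:def}
\xi_t(s)=\frac1{\sqrt{\pi|t|}}\int_{\mathbb R}\xi(s+iv)e^{-v^2/|t|}\,dv.
\end{equation}
For the Riemann zeta-function, $\frac18\xi_t(1/2+iz/2)$ is the usual de Bruijn--Newman function $H_t(z)$. We denote zeros of $\xi_t$ by $\beta+i\gamma$ and count them with multiplicity.

\begin{theorem}\label{thm:first}
If $T$ is sufficiently large and $t=-8/\log^2T$, then $\xi_t$ has a zero with $\beta>1/2$ and $|\gamma-T|\le T^{0.99}$.
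\end{theorem}

Thus, for all small $|t|$, there is a zero off the line below height $2\exp(\sqrt{8/|t|})$. With a larger constant we obtain a positive proportion of the roughly $(d/2\pi)T\log T$ zeros between heights $T$ and $2T$.

\begin{theorem}\label{thm:proportion}
There is $\delta=\delta(\Pi)>0$ such that, for every fixed $t_0>0$, all sufficiently large $T$, and all $-t_0\le t\le-33/\log^2T$,
$$
\#\{\beta+i\gamma:\ \xi_t(\beta+i\gamma)=0,\ \beta>1/2,\ T\le\gamma\le2T\}\ge\delta T\log T.
$$
\end{theorem}

The same time scale suffices in short intervals.

\begin{theorem}\label{thm:short}
For every $0<\vartheta<1$ there is $c=c(d,\vartheta)$ with the following property. If $T$ is sufficiently large and $t=-c/\log^2T$, then $\xi_t$ has $\gg T^\vartheta\log T$ zeros with $\beta>1/2$ and $|\gamma-T|\le T^\vartheta$.
\end{theorem}

We assume neither the Riemann Hypothesis nor the Ramanujan conjecture. We also use no zero-density estimate and no mean value of the $L$-function, which is why the degree is unrestricted.

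De Bruijn \cite{deBruijn} and Newman \cite{Newman} showed that there is a finite constant $\Lambda$ such that $H_t$ has only real zeros precisely when $t\ge\Lambda$, and Newman conjectured that $\Lambda\ge0$. Csordas, Smith and Varga \cite{CSV} derived lower bounds for $\Lambda$ from unusually close pairs of zeros. Rodgers and Tao \cite{RT} proved the conjecture by contradiction, using the dynamics of the zeros. Analogues for other $L$-functions were formulated in \cite{Stopple,ACM}, and Dobner \cite{Dobner} proved the conjecture throughout the extended Selberg class. For fixed $t<0$ his argument, which rests on almost periodicity, yields $\gg T$ zeros off the line up to height $T$. Neither proof states a bound for the first such zero in terms of $t$.

Our proof pairs a bounded nonlinear function of $\xi_t$ with a Dirichlet polynomial, and evaluates the pairing in the half-plane of absolute convergence. Bondarenko and Heap \cite{BH} use this device for a quotient of shifted zeta-functions, and Durkan and Pearce-Crump \cite{DP} use it for powers of a logarithmic difference, in both cases to find gaps between zeros of at most $1/2+\varepsilon$ times the mean spacing. The combination of $\xi_t$ and $\xi_t'$ that we use is of the kind introduced by Levinson \cite{Levinson}. Counting poles by singular values belongs to the Schur--Takagi theory \cite{AAK}, and the signature of a related matrix is used to count critical zeros in \cite{AF}.

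Theorem~\ref{thm:first} is far from the expected truth, as the following heuristic indicates. An isolated pair of zeros at distance $\Delta$ collides at time $-\Delta^2/2$. The random matrix model therefore suggests that the first zero off the line has height only a power of $1/|t|$. We do not prove this. On the other hand, a pair of zeta zeros at half the mean spacing collides at time $-(\pi^2/2)/\log^2T$. One should thus not expect to replace $8$ by a number below $\pi^2/2=4.93\ldots$ without also passing the half-spacing barrier reached in \cite{BH,DP}.

\section{Overview of the proof}\label{sec:overview}

Write $s=\sigma+iy$, $\ell=\log T$, $\lambda=d\ell/2$ and $t=-c/\ell^2$. On the critical line $\xi_t$ is real and $\xi_t'$ is purely imaginary, so
\begin{equation}\label{eq:Theta}
\Theta(s)=\frac{\lambda\xi_t(s)-\xi_t'(s)}{\lambda\xi_t(s)+\xi_t'(s)}
\end{equation}
has modulus one there. If the zeros near height $T$ all lie on the line, then $\Theta$ has no poles to the right of it. On $\sigma=2$ it is, up to a negligible error, a Dirichlet series with slowly varying coefficients $a(n)$. In the absence of poles these coefficients obey Bessel's inequality
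$$
\sum_{n\le T^\theta}\frac{|a(n)|^2}n\le1+o(1)\qquad(\theta<1).
$$

The function $\xi_t$ has no Euler product, and most of the $a(n)$ are complicated. By positivity we need only those at prime powers. There the smoothing multiplies the leading term by $e^{cx(d-x)/4}$, where $x=\log n/\ell$, and Rankin--Selberg theory shows that the prime powers contribute
\begin{equation}\label{eq:I}
I(\theta)=\frac1{d^2}\int_0^\theta xe^{cx(d-x)/2}\,dx.
\end{equation}
For $c=8$ and $\theta$ near one this exceeds one, which proves Theorem~\ref{thm:first}.

To count zeros, we replace the single test polynomial by $\asymp T^\vartheta\ell$ localised test functions. The resulting matrix is essentially a contraction plus a matrix whose rank is at most the number of poles of $\Theta$. If the mean square of its singular values exceeds one and their mean fourth power is bounded, then a positive proportion of them exceed one. This gives Theorem~\ref{thm:short}. Since further smoothing creates no zeros on the line, Theorem~\ref{thm:proportion} follows.

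Section~\ref{sec:lemmas} contains two standard estimates. We expand $\Theta$ and move the contour in Section~\ref{sec:beginning}, and sum its coefficients in Section~\ref{sec:primes}. The three theorems are proved in Sections~\ref{sec:first}--\ref{sec:later}.

\section{Preliminary lemmas}\label{sec:lemmas}

Implied constants, and the letter $C$, may depend on $\Pi$ and on the fixed parameters. We have $\xi(s)=G(s)L(s)$, where
$$
G(s)=\omega q^{s/2}\prod_{j=1}^d\pi^{-(s+\mu_j)/2}\Gamma\Big(\frac{s+\mu_j}2\Big),\qquad
L(s)=\prod_p\prod_{j=1}^d\big(1-\alpha_j(p)p^{-s}\big)^{-1},
$$
with $|\omega|=1$ and $\Re\mu_j>-1/2$. For the zeta-function we include the factor $s(s-1)/2$ in $G$. The function $\xi$ is entire, is bounded in vertical strips, and satisfies $\xi(s)=\overline{\xi(1-\overline s)}$. By Stirling's formula and the Phragm\'en--Lindel\"of principle,
\begin{equation}\label{eq:growth}
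|\xi(s)|\le\exp\big(C(1+|\sigma|)^{3/2}\big),\qquad \xi(s)\ll(2+|y|)^Ce^{-\pi d|y|/4},
\end{equation}
the first bound holding everywhere and the second in any fixed vertical strip. Hence $\xi_t$ is entire and has the same functional equation. For bounded $t$ it also satisfies \eqref{eq:growth}.

Write $-L'/L(s)=\sum b(n)n^{-s}$, so that $b$ is supported on prime powers. The only arithmetic facts we need are
\begin{equation}\label{eq:arith}
|\alpha_j(p)|\le p^{1/2-1/(d^2+1)},\qquad
\sum_{n\le x}\frac{|b(n)|^2}n\sim\frac12\log^2x.
\end{equation}
Both are unconditional consequences of Rankin--Selberg theory \cite[Section~2 and Appendix]{RS}. Note that the sum includes all prime powers.

\begin{lemma}\label{lem:local}
Let $f$ be holomorphic in $|s-s_1|\le8r$, with $f(s_1)\ne0$ and $|f|\le e^M|f(s_1)|$ there, where $M\ge2$. The argument of $f$ changes by $O(M)$ along any zero-free segment in $|s-s_1|\le2r$. If $r=1$ and $s_1=2+iy_1$, there is $y\in[y_1,y_1+1]$ such that
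$$
|f(\sigma+iy)|\ge e^{-CM}|f(s_1)|\qquad(1/2\le\sigma\le2).
$$
\end{lemma}
\begin{proof}
By Jensen's formula $f$ has $O(M)$ zeros $\rho$ with $|\rho-s_1|\le4r$. For $|s-s_1|\le2r$ we have $f'/f(s)=\sum_\rho(s-\rho)^{-1}+O(M/r)$ by \cite[Section~3.9, Lemma~$\alpha$]{Titchmarsh}. Integration gives the first assertion. When $r=1$ it also gives
$$
\log|f(s)/f(s_1)|\ge\sum_\rho\log\big(|y-\operatorname{Im}\rho|/4\big)-O(M).
$$
The right side does not depend on $\sigma$, and its mean over $[y_1,y_1+1]$ is at least $-CM$.
\end{proof}

Let $U(s)=\ell^{-1}\sum|b(n)|n^{-s}$ and $U(s)^k=\sum u_k(n)n^{-s}$. These series will majorise the terms in the expansion of $\Theta$.

\begin{lemma}\label{lem:majorant}
Fix $B\ge1$, and put $m=\sum_{k\ge0}B^ku_k$ and $m_2=\sum_{k\ge2}B^ku_k$. For large $T$,
$$
\sum_n\frac{m(n)}{n^2}+\sum_{n\le T}\frac{m(n)^2+(m*m)(n)^2}n\ll1,
\qquad
\sum_{p^j\le T}\frac{m_2(p^j)^2}{p^j}\ll\frac1{\ell^2}.
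$$
\end{lemma}
\begin{proof}
The first sum is bounded because $U(2)\ll1/\ell$. For $\eta>0$ set
$$
e_p(\eta)=\frac1\ell\sum_{j\ge1}\frac{|b(p^j)|}{p^{j(1/2+\eta)}}.
$$
The first bound in \eqref{eq:arith} gives $e_p(\eta)\ll1/\ell$, and shows that the terms with $j>d^2$ contribute $O(\ell^{-1}p^{-1-\eta}\log p)$. We apply Cauchy's inequality to the other terms, and partial summation to the second formula in \eqref{eq:arith}. This gives
\begin{equation}\label{eq:ep}
\sum_pe_p(\eta)^2\ll(\eta\ell)^{-2}.
\end{equation}

Let the $z_p$ be independent and uniform on the unit circle, and let $X_p$ be the series defining $e_p(\eta)$ with its $j$th term multiplied by $z_p^j$. The $X_p$ are independent, have mean zero, and satisfy $|X_p|\le e_p(\eta)$. By orthogonality and Hoeffding's inequality, for $k\ge1$,
$$
\sum_{n\le T}\frac{u_k(n)^2}n\le T^{2\eta}\,\mathbb E\Big|\sum_pX_p\Big|^{2k}
\le T^{2\eta}\Big(\frac{Ck}{\eta^2\ell^2}\Big)^k.
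$$
With $\eta=k/\ell$ this is at most $(C/k)^k$. Minkowski's inequality now bounds the sums involving $m$ and $m*m=\sum(k+1)B^ku_k$.

Finally, take $\eta=1/\ell$. For each $p$,
$$
\sum_{j:\,p^j\le T}\frac{m_2(p^j)}{p^{j/2}}\ll\sum_{k\ge2}\big(Be_p(\eta)\big)^k\ll\frac{e_p(\eta)}\ell.
$$
Squaring and using \eqref{eq:ep} proves the last assertion.
\end{proof}

\section{Beginning the proof}\label{sec:beginning}

Until the end of Section~\ref{sec:short}, we fix $0<\vartheta<1$ and put
$$
\kappa=|t|=\frac c{\ell^2},\qquad H=T^\vartheta,\qquad s_0=\frac12+iT,\qquad
d\nu(v)=\frac{e^{-v^2/\kappa}}{\sqrt{\pi\kappa}}\,dv.
$$
All estimates are uniform for $c$ in compact subsets of $(0,\infty)$, and $K$ denotes an arbitrarily large fixed number. The gamma factor makes the coefficients of $\Theta$ depend on the height. We record this dependence in a second variable $z$, which ranges over the disc $\mathcal D=\{z:|z-s_0|\le T/2\}$.

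\begin{lemma}\label{lem:expansion}
For a suitable $B$ in Lemma~\ref{lem:majorant}, there are holomorphic functions $a(n;z)\ll m(n)$ on $\mathcal D$ with the following properties. If $\sigma=2$ and $|y-T|\le2H$, then
\begin{equation}\label{eq:right}
|\xi_t(s)|\asymp|G(s)|,\qquad \frac{\xi_t'}{\xi_t}(s)=\lambda+O(1),\qquad
\Theta(s)=\sum_n\frac{a(n;s)}{n^s}+O(T^{-K}).
\end{equation}
If $1<n\le T$ and $x=\log n/\ell$, then
\begin{equation}\label{eq:coeff}
a(n;z)=\frac{b(n)}{d\ell}e^{cx(d-x)/4}+O\Big(\frac{|b(n)|}{\ell^2}+m_2(n)\Big).
\end{equation}
\end{lemma}
\begin{proof}
For $\sigma\ge2$ and $z\in\mathcal D$, define
$$
F_\pm(s;z)=\int_{-1}^1\frac{G(z+iv)}{G(z)}\frac{L(s+iv)}{L(s)}
\Big(1\pm\frac1\lambda\Big(\frac{G'}G(z+iv)+\frac{L'}L(s+iv)\Big)\Big)d\nu(v).
$$
By \eqref{eq:growth} and Stirling's formula, the range $|v|>1$ in \eqref{eq:def} contributes $O(T^{-K}|\xi(s)|)$ to $\xi_t(s)$ and to $\xi_t'(s)$ at the points under consideration. Hence
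\begin{equation}\label{eq:F}
\frac{\lambda\xi_t(s)\pm\xi_t'(s)}{\lambda\xi(s)}=F_\pm(s;s)+O(T^{-K}).
\end{equation}

For $z\in\mathcal D$ and $|v|\le1$, Stirling's formula gives
$$
\frac{G'}G(z+iv)=\lambda+O(1),\qquad \frac{G(z+iv)}{G(z)}=e^{iv\lambda}\big(1+O(|v|)\big).
$$
Also $L(s+iv)/L(s)=\exp A_v(s)$, where
$$
A_v(s)=\sum_{n\ge2}\frac{b(n)}{\log n}(n^{-iv}-1)n^{-s}
$$
is majorised coefficientwise by $|v|\ell\,U(s)$. Expand the exponential, and let $F_\pm^{[k]}$ collect the terms of total degree $k$ in $A_v$ and $L'/L$. Since $\int e^{|v|\ell}d\nu\ll1$, the series $F_\pm^{[k]}$ is majorised by $CU^k$.

We compute the terms of degrees zero and one. We have $\int|v|\,d\nu\ll1/\ell$, and
$$
\int_{\mathbb R}e^{iv\lambda}n^{-iv}d\nu(v)=E(x),\qquad E(x)=\exp\Big(-\frac c4\Big(\frac d2-x\Big)^2\Big).
$$
Therefore
$$
F_+^{[0]}=2E(0)+O(1/\ell),\qquad F_-^{[0]}=O(1/\ell).
$$
In $F_-^{[1]}$, the series $A_v$ is multiplied by $1-G'/(\lambda G)=O(1/\ell)$. The main term thus comes from $L'/L$, and the $n$th coefficient of $F_-^{[1]}$ is
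$$
\frac{b(n)}\lambda\big(E(x)+O(1/\ell)\big).
$$

Since $U(2)\ll1/\ell$, we have $F_+=2E(0)+O(1/\ell)$ and $F_-=O(1/\ell)$ on $\sigma=2$. We may therefore invert $F_+$ by a geometric series, and define the coefficients by $F_-/F_+=\sum a(n;z)n^{-s}$. Then \eqref{eq:right} follows from \eqref{eq:F}. The part of $F_-/F_+$ of degree $k$ is majorised by $C(BU)^k$ for a fixed $B$, and the part of degree one is
$$
\frac{F_-^{[1]}}{F_+^{[0]}}-\frac{F_-^{[0]}F_+^{[1]}}{(F_+^{[0]})^2}.
$$
As $2\lambda=d\ell$ and $E(x)/E(0)=e^{cx(d-x)/4}$, this proves \eqref{eq:coeff}.
\end{proof}

The functions $\xi_t/G$ and $(\lambda\xi_t+\xi_t')/G$ are $O(T^C)$ in any fixed strip at heights $y\asymp T$. By \eqref{eq:right}, they are $\gg1$ in modulus on $\sigma=2$ for $|y-T|\le2H$. Apply Lemma~\ref{lem:local} to their product. Every unit interval in $[T-H,T+H]$ then contains an ordinate $y$ at which both have modulus at least $T^{-C}$ for $1/2\le\sigma\le2$. We call such an ordinate \emph{good}. On the corresponding segment, $\Theta$ and $W=\xi_t'/\xi_t$ are $O(T^C)$.

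Choose good ordinates $T_1$ and $T_2$ within distance one of $T-H/2$ and $T+H/2$. Let $\mathcal R$ be the rectangle $1/2<\sigma<2$, $T_1<y<T_2$, and let $P$ be the number of poles of $\Theta$ in $\mathcal R$, with multiplicity. There are no poles on its boundary. Let $Z$ be the number of zeros of $\xi_t$ with $1/2<\beta<2$ and $|\gamma-T|\le H$.

\begin{lemma}\label{lem:poles}
We have $P\le Z+O(\ell)$. If $Z=0$, then $P=0$.
\end{lemma}
\begin{proof}
Since $\Theta=-1+2\lambda/(\lambda+W)$, the poles of $\Theta$ are the zeros of $\lambda+W$. On the critical line, $\Re W=0$ away from the zeros of $\xi_t$. Near a zero $\rho$ of order $k$ on the line, $W(s)-k/(s-\rho)$ is holomorphic and is purely imaginary on the line. Hence $\liminf\Re W\ge0$ as $s$ approaches any point of the line from the right.

Apply the argument principle to $\lambda+W$ on $\mathcal R$, indented to the right at the zeros on the line. The real part is positive on the left side, and also on the right side by \eqref{eq:right}. The horizontal sides contribute $O(\ell)$, by Lemma~\ref{lem:local} applied to $\xi_t/G$ and $(\lambda\xi_t+\xi_t')/G$. Since $W$ has at most $Z$ poles in $\mathcal R$, all simple, the first assertion follows.

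Suppose that $Z=0$. Then $\Re W$ is harmonic in the taller rectangle bounded by good ordinates in $[T-H,T-H+1]$ and $[T+H-1,T+H]$. For large enough $C$, the harmonic function
$$
\Re W(s)+T^Ce^{-H}\cosh(y-T)\cos(\sigma-5/4)
$$
has nonnegative lower limit at every boundary point, and so is nonnegative inside. Thus $\Re W\ge-1$ in $\mathcal R$, and $\lambda+W$ does not vanish there.
\end{proof}

Let $N\le T$ be a positive integer and put
$$
D(s)=\sum_{n\le N}a(n;s)n^{-s}.
$$
We call $f(s)=\int g(u)e^{(s-1/2)u}du$ \emph{admissible} if $g$ is smooth with compact support in $(-\infty,\log(N+1))$, and if, for $1/2\le\sigma\le2$,
\begin{equation}\label{eq:admissible}
f(s)\ll T^C,\qquad f(s)\ll_K|y-T|^{-K}\quad\text{when }|y-T|\ge H/4.
\end{equation}

\begin{proposition}\label{prop:contour}
If $f$ is admissible, then
$$
\frac1{2\pi}\int_{T_1}^{T_2}(Df)(\tfrac12+iy)\,dy
=\frac1{2\pi}\int_{T_1}^{T_2}(\Theta f)(\tfrac12+iy)\,dy
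+\sum_{s\in\mathcal R}\operatorname{Res}(\Theta f)+O(T^{-10}).
$$
\end{proposition}
\begin{proof}
Move both integrals to $\sigma=2$. The function $D$ is holomorphic in $\mathcal R$, and the horizontal sides are negligible by \eqref{eq:admissible}. By \eqref{eq:right}, it remains to bound the integral of $f(s)\sum_{n>N}a(n;s)n^{-s}$ along the right side. Cauchy's estimates give
\begin{equation}\label{eq:taylor}
a(n;z)=\sum_{r\ge0}a_r(n)\Big(\frac{z-s_0}T\Big)^r,\qquad a_r(n)\ll2^rm(n).
\end{equation}
Since $|s-s_0|/T\ll T^{\vartheta-1}$ and $\sum m(n)n^{-2}\ll1$, we may truncate this series after a fixed number of terms. By \eqref{eq:admissible}, we may then extend the integral to the whole line $\sigma=2$. By Fourier inversion, $\int_{(2)}f(s)(s-s_0)^rn^{-s}ds$ is a linear combination of $g$ and its derivatives at $\log n$. It therefore vanishes for every $n>N$.
\end{proof}

\section{Evaluating the prime sums}\label{sec:primes}

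Fix $0<\theta<\vartheta$ and take $N=\lfloor T^\theta\rfloor$. By \eqref{eq:taylor},
\begin{equation}\label{eq:Dr}
D(s)=\sum_{r\ge0}\Big(\frac{s-s_0}T\Big)^rD_r(s),\qquad D_r(s)=\sum_{n\le N}a_r(n)n^{-s}.
\end{equation}
Only $D_0$ contributes to the main terms.

\begin{lemma}\label{lem:primes}
For every continuous $h\ge0$ on $[0,1]$,
\begin{equation}\label{eq:lower}
\sum_{n\le N}\frac{|a_0(n)|^2}n\,h\Big(\frac{\log n}{\log N}\Big)
\ge\frac1{d^2}\int_0^\theta h(x/\theta)\,xe^{cx(d-x)/2}\,dx+o(1).
\end{equation}
If $2\theta<\vartheta$, then on the critical line
\begin{equation}\label{eq:means}
\int_{T_1}^{T_2}|D-D_0|^2dy=o(H),\qquad \int_{T_1}^{T_2}|D|^4dy\ll H.
\end{equation}
\end{lemma}
\begin{proof}
In \eqref{eq:lower} we discard all $n$ other than prime powers, and use \eqref{eq:coeff} with $z=s_0$. By \eqref{eq:arith} and Lemma~\ref{lem:majorant}, the squares of the error terms, weighted by $1/n$, have sum $O(\ell^{-2})$. By \eqref{eq:arith}, the measures with mass $|b(n)|^2/(n\ell^2)$ at $\log n/\ell$ converge weakly to $x\,dx$ on $[0,\theta]$. This proves \eqref{eq:lower}.

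If $2\theta<\vartheta$, then $D_r$ and $D_r^2$ have length at most $H$. The mean value theorem for Dirichlet polynomials \cite{MV}, together with Lemma~\ref{lem:majorant}, gives $\int|D_r|^2\ll4^rH$ and $\int|D_r|^4\ll16^rH$. Now \eqref{eq:means} follows from \eqref{eq:Dr} and Minkowski's inequality, since $H=o(T)$.
\end{proof}

\section{Completing the proof for a single zero}\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Take $c=8$ and $\vartheta=0.99$. We first check that $I(\vartheta)>1$ in \eqref{eq:I}. When $d=1$, the symmetry $x\mapsto1-x$ gives
$$
I(1)=\frac e2\int_0^1e^{-v^2}dv
>\frac e2\Big(1-\frac13+\frac1{10}-\frac1{42}+\frac1{216}-\frac1{1320}\Big)>1.014,
$$
and the interval $[0.99,1]$ contributes less than $0.011$. When $d\ge2$, the interval $[1/2,0.99]$ alone contributes at least $0.36\,e^{2d-1}/d^2>1$. We may thus fix $\theta<\theta_1<\vartheta$ with $I(\theta)>1$. By Lemmas~\ref{lem:majorant} and~\ref{lem:primes}, the sum
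$$
S=\sum_{n\le N}\frac{|a_0(n)|^2}n
$$
is bounded, and is at least $I(\theta)+o(1)$.

Suppose that $Z=0$. Then $\Theta$ has no poles in $\mathcal R$, by Lemma~\ref{lem:poles}. Choose $w(y)=\int g_1(u)e^{iuy}du$, with $g_1$ smooth and compactly supported in $(-1,1)$, so that $w\ge0$ on $\mathbb R$ and $\int w=1$. Put $H_1=T^{\theta_1}$ and
$$
f(s)=\frac1{H_1}\,w\Big(\frac{s-s_0}{iH_1}\Big)\overline{D_0(1-\overline s)}.
$$
Its frequencies are at most $\log N+1/H_1<\log(N+1)$, and \eqref{eq:admissible} holds because $\theta_1<\vartheta$. Thus $f$ is admissible.

On the critical line $f\,dy=\overline{D_0}\,d\mu$, where $d\mu=H_1^{-1}w((y-T)/H_1)dy$ is a probability measure. The functions $n^{-iy}$ with $n\le N$ are orthonormal for $\mu$, since their frequencies differ by more than $1/H_1$. Hence $\int|D_0|^2d\mu=S$ and $\int|D_r|^2d\mu\ll4^r$. The mass of $\mu$ outside $[T_1,T_2]$ is $O(T^{-K})$, so \eqref{eq:Dr} gives
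$$
\int_{T_1}^{T_2}D\overline{D_0}\,d\mu=S+o(1).
$$
On the other hand, $|\Theta|=1$ on the line, and so
$$
\Big|\int_{T_1}^{T_2}\Theta\overline{D_0}\,d\mu\Big|\le\sqrt S.
$$
Proposition~\ref{prop:contour} now gives $S\le\sqrt S+o(1)$, which contradicts $S\ge I(\theta)+o(1)$. Therefore $Z\ge1$.
\end{proof}

\section{A positive proportion in short intervals}\label{sec:short}

We now apply Proposition~\ref{prop:contour} to a whole matrix of test functions. We need the rank of the resulting matrix of residues, but no bound for its entries.

\begin{proposition}\label{prop:count}
Suppose that $0<\theta<\vartheta/2$ and
\begin{equation}\label{eq:condition}
\frac1{d^2}\int_0^\theta\Big(1-\frac x\theta\Big)xe^{cx(d-x)/2}\,dx>1.
\end{equation}
Then $Z\gg H\ell$, uniformly for $c$ in compact sets on which \eqref{eq:condition} holds.
\end{proposition}
\begin{proof}
Let $0\le\psi\le1$ be smooth with compact support in $(0,1)$, and put $h(x)=\int\psi(u)^2\psi(u-x)^2du$. Taking $\psi$ close to the indicator of $(0,1)$ makes $h(x)$ uniformly close to $1-x$ on $[0,1]$. We may therefore fix $\psi$ and $\varepsilon>0$ so that the main term on the right of \eqref{eq:lower} exceeds $1+2\varepsilon$.

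Put $Y=\log N$, $J_0=\lfloor HY/(16\pi)\rfloor$, $J=2J_0+1$ and $y_j=T+2\pi j/Y$. For $|j|\le J_0$ let
$$
\phi_j(s)=\frac1{\sqrt Y}\int_0^Y\psi(u/Y)e^{-(s-1/2-iy_j)u}\,du.
$$
The functions $Y^{-1/2}e^{iy_ju}$ are orthonormal on $[0,Y]$. Plancherel's theorem and Bessel's inequality thus give, on the critical line,
\begin{equation}\label{eq:bessel}
\frac1{2\pi}\int_{\mathbb R}\Big|\sum_jz_j\phi_j\Big|^2dy\le\sum_j|z_j|^2,\qquad \sum_j|\phi_j|^2\le Y.
\end{equation}
For a bounded function $F$ on the line, define the $J\times J$ matrix
$$
M(F)_{jk}=\frac1{2\pi}\int_{T_1}^{T_2}F\phi_k\overline{\phi_j}\,dy,
$$
and let $\|\cdot\|_p$ denote the Schatten norm, that is, the $p$-norm of the singular values. By \eqref{eq:bessel}, we have $\|M(F)\|_\infty\le\sup|F|$ and $\|M(F)\|_1\le(Y/2\pi)\int|F|$. Interpolation gives
$$
\|M(F)\|_p^p\le\frac Y{2\pi}\int_{T_1}^{T_2}|F|^pdy\qquad(1\le p<\infty).
$$
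Since $J\asymp HY$, it follows from \eqref{eq:means} that
\begin{equation}\label{eq:schatten}
\|M(\Theta)\|_\infty\le1,\qquad\|M(D)\|_4^4\ll J,\qquad\|M(D)-M(D_0)\|_2^2=o(J).
\end{equation}

We next bound $\|M(D_0)\|_2$ from below. Since $|y_j-T|\le H/8$, the integral defining $M(D_0)_{jk}$ may be extended to $\mathbb R$ with error $O(T^{-K})$. By Plancherel's theorem it then equals
$$
\int_0^1\psi(u)e^{2\pi i(k-j)u}\sum_{n<N}\frac{a_0(n)}{n^{1/2+iy_k}}\psi\Big(u-\frac{\log n}Y\Big)du.
$$
This expression is $O(T^C|j-k|^{-K})$ for all integers $j\ne k$. When $|k|\le J_0-\sqrt H$, we may therefore sum over all integers $j$ with negligible error, and Parseval's identity gives
$$
\sum_{|j|\le J_0}|M(D_0)_{jk}|^2
=\int_0^1\psi(u)^2\Big|\sum_{n<N}\frac{a_0(n)}{n^{1/2+iy_k}}\psi\Big(u-\frac{\log n}Y\Big)\Big|^2du+o(1).
$$
The numbers $\log n/Y$ with $n<N$ are at least $1/(NY)$ apart modulo one, and $NY=o(J)$. By the discrete mean value theorem of Montgomery and Vaughan \cite{MV}, the sum over these $k$ of the inner square is $(1+o(1))J$ times the sum of the squared moduli of its coefficients. Thus \eqref{eq:lower} and \eqref{eq:schatten} give, for large $T$,
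\begin{equation}\label{eq:HS}
\|M(D)\|_2^2\ge(1+\varepsilon)J.
\end{equation}

Each function $\phi_k(s)\overline{\phi_j(1-\overline s)}$ has frequencies in $(-Y,Y)$ and is admissible, uniformly in $j$ and $k$. By Proposition~\ref{prop:contour},
$$
M(D)=M(\Theta)+R+R',
$$
where $R$ is the matrix of residues and $\|R'\|_\infty=o(1)$. A pole of order $r$ contributes a bilinear form in the first $r$ Taylor coefficients of the two factors, so $R$ has rank at most $P$. Hence at most $P$ singular values of $M(D)$ exceed $1+o(1)$. Applying Cauchy's inequality to these, we obtain
$$
\|M(D)\|_2^2\le(1+o(1))J+\sqrt P\,\|M(D)\|_4^2.
$$
With \eqref{eq:schatten} and \eqref{eq:HS}, this gives $P\gg J\gg H\ell$. The result follows from Lemma~\ref{lem:poles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Take $\theta=\vartheta/3$. The integral in \eqref{eq:condition} tends to infinity with $c$, so Proposition~\ref{prop:count} applies once $c$ is large in terms of $d$ and $\vartheta$.
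\end{proof}

\section{All negative times}\label{sec:later}

In this section $\kappa=|t|$ is any number in $(0,t_0]$. We need the total number of zeros, and a comparison of the numbers of zeros on the line at two different times.

\begin{lemma}\label{lem:total}
There is $\sigma_1=\sigma_1(\Pi,t_0)\ge2$ with the following property. Put $X=\sigma_1+\kappa\lambda/2$, and let $A\in[T,T+1]$ and $A'\in[2T-1,2T]$ not be ordinates of zeros of $\xi_t$. Then the number of zeros with $1-X<\beta<X$ and $A<\gamma<A'$ is $\lambda T/\pi+O_{t_0}(T)$.
\end{lemma}
\begin{proof}
Moving the path of integration in \eqref{eq:def} gives
$$
\xi_t(s+\kappa\lambda/2)=e^{\kappa\lambda^2/4}\int_{\mathbb R}\xi(s+iv)e^{-iv\lambda}\,d\nu(v).
$$
Let $s=\sigma_1+iy$ with $T\le y\le2T$, and put $g=G'/G(s)-\lambda$. Once $T$ is large, $g$ is bounded independently of $\sigma_1$. For $|v|\le\ell$ we have
$$
\frac{G(s+iv)}{G(s)}=e^{iv(\lambda+g)}\big(1+O(\ell^2/T)\big),\qquad L(s+iv)=1+O(2^{-\sigma_1}),
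$$
and the range $|v|>\ell$ is negligible by \eqref{eq:growth}. The integral is therefore
$$
G(s)\big(e^{-\kappa g^2/4}+O_{t_0}(2^{-\sigma_1})+o(1)\big).
$$
Fix $\sigma_1$ so that the errors are less than half the modulus of the first term. Then $|\xi_t|\ge e^{-CT}$ on the side $\sigma=X$, and the argument of $\xi_t$ increases by $\lambda T+O(T)$ along it. By \eqref{eq:growth} and Lemma~\ref{lem:local}, with $r=X$ and $M=O(T)$, each horizontal segment from $\sigma=X$ to $\sigma=1/2$ contributes $O(T)$. The argument principle and the functional equation complete the proof.
\end{proof}

\begin{lemma}\label{lem:sturm}
Let $A<A'$ satisfy $|\xi(1/2+iA)|,|\xi(1/2+iA')|\ge e^{-CT}$. Let $N_0(t)$ count the zeros of $\xi_t$ with $\beta=1/2$ and $A<\gamma<A'$. If $-t_0\le t<t_1<0$, then
$$
N_0(t)\le N_0(t_1)+O_{t_0}(T).
$$
\end{lemma}
\begin{proof}
This is Sturm's principle for the heat equation, with an estimate for the lateral boundary. By \eqref{eq:growth},
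$$
u(\tau,y)=\frac1{\sqrt\pi}\int_{\mathbb R}\xi\big(\tfrac12+iy+i\sqrt\tau\,v\big)e^{-v^2}dv
$$
is entire in both variables, and is bounded for $|\tau|\le2t_0$ and real $y$. For $\tau>0$ it equals $\xi_{-\tau}(1/2+iy)$, and $u_\tau=u_{yy}/4$. Jensen's formula about $\tau=0$ shows that $u(\tau,A)$ and $u(\tau,A')$ have $O(T)$ zeros with $0\le\tau\le t_0$.

If $u(|t|,\cdot)$ has a zero of order $k$ at $y_0$, then $\eta^{-k/2}u(|t|-\eta,y_0+x\sqrt\eta)$ tends to a nonzero multiple of the $k$th Hermite polynomial in $x$ as $\eta\downarrow0$. This polynomial has $k$ simple real zeros. Hence there is $\tau'\in(|t_1|,|t|)$ such that $u(\tau',\cdot)$ takes alternating signs at $N_0(t)+1$ points of $(A,A')$.

Consider the rectangle $[|t_1|,\tau']\times[A,A']$, and let $\Gamma$ be the union of its sides other than $\tau=\tau'$. By the maximum principle, every component of $\{u\ne0\}$ in this rectangle meets $\Gamma$. Each of our points is therefore joined to $\Gamma$ by a path on which $u$ has constant sign. Paths from consecutive points are disjoint, so their endpoints lie along $\Gamma$ in the same order. Thus $u$ has at least $N_0(t)$ zeros on $\Gamma$. It has at most $N_0(t_1)+O(T)$ zeros there.
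\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proportion}]
We first check \eqref{eq:condition} at $c=33$ and $\theta=1/2$. When $d=1$, integration by parts shows that its left side is
$$
\frac{e^{c/8}}c\Big(1-\int_0^1e^{-cv^2/8}dv\Big)
>\frac{e^{33/8}}{33}\Big(1-\sqrt{\frac{2\pi}{33}}\Big)>1.05.
$$
When $d\ge2$, the interval $[1/4,1/2]$ alone contributes at least $e^{4d-1}/(48d^2)>1$. By continuity and monotonicity, we may fix $\theta<1/2$ and $2\theta<\vartheta<1$ so that \eqref{eq:condition} holds for $33\le c\le34$.

Put $t_1=-33/\ell^2$. For $T'\in[T,2T]$ we have $t_1=-c/\log^2T'$ with $33\le c\le34$. Apply Proposition~\ref{prop:count}, with $T'$ in place of $T$, to $\gg T^{1-\vartheta}$ disjoint intervals inside $(T+1,2T-1)$. We find that $\xi_{t_1}$ has at least $2\delta T\ell$ zeros with $1/2<\beta<2$ and $T+1<\gamma<2T-1$, where $\delta>0$ depends only on $\Pi$.

By Lemma~\ref{lem:local} applied to $L$, there are $A\in[T,T+1]$ and $A'\in[2T-1,2T]$ satisfying the hypothesis of Lemma~\ref{lem:sturm}. After a small perturbation, neither is an ordinate of a zero of $\xi_t$ or $\xi_{t_1}$. The zeros off the line are symmetric about it. Lemma~\ref{lem:total} at time $t_1$ and Lemma~\ref{lem:sturm} therefore give
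$$
N_0(t)\le N_0(t_1)+O_{t_0}(T)\le\frac{\lambda T}\pi-4\delta T\ell+O_{t_0}(T).
$$
By Lemma~\ref{lem:total} at time $t$, at least $2\delta T\ell-O_{t_0}(T)$ zeros of $\xi_t$ have $\beta>1/2$ and $A<\gamma<A'$. This exceeds $\delta T\log T$ for large $T$.
\end{proof}

\end{document}
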